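\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TSAT}{\textsc{$3$-SAT}\xspace}
\newcommand{\Stars}{\textsc{Star Splitting}\xspace}
\newcommand{\SubRC}{\textsc{Subset Rainbow $2$-Coloring}\xspace}
\newcommand{\RC}{\textsc{Rainbow $k$-Coloring}\xspace}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the fine-grained hardness of rainbow coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \RC we look for a $k$-coloring of the edges of a graph in which any two vertices are joined by a path that repeats no color.
Kowalik, Lauri, and Soca\l{}a [ESA 2016] proved that, for every $k\ge 2$, solving this problem in time $2^{o(n^{3/2})+o(m/\log m)}$ on graphs with $n$ vertices and $m$ edges would refute ETH.
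We give a short and elementary proof, which also yields more.
It is a deterministic polynomial-time reduction from \TSAT with $N$ clauses to graphs with $O(\sqrt{N\log N})$ vertices, with one construction for all $k\ge2$.
Thus the exponent $n^{3/2}$ can be replaced by $n^2/\log n$.
The reduction also excludes time $2^{O(n^{2-\eps})}$ under the weaker Satisfiability Hypothesis, while brute force takes time $2^{O(n^2)}$.
\end{abstract}

\section{Introduction}

A path in an edge-colored graph is \emph{rainbow} if no color occurs on it twice.
An instance of \RC is a graph, and the question is whether some coloring of its edges with $k$ colors provides a rainbow path between any two vertices.
Such colorings were first studied by Chartrand, Johns, McKeon, and Zhang~\cite{CJMZ}.
The problem is NP-complete for each $k\ge 2$, by the work of Chakraborty, Fischer, Matsliah, and Yuster~\cite{CFMY}, of Ananth, Nasre, and Sarpatwar~\cite{ANS}, and of Le and Tuza~\cite{LT}.

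For fixed $k$ and a graph with $n$ vertices and $m$ edges, trying all colorings takes time $k^mn^{O(1)}=2^{O(n^2)}$.
Kowalik, Lauri, and Soca\l{}a~\cite{KLS} related the problem to the Exponential Time Hypothesis (ETH)~\cite{IP}, which says that for some $c>0$ no algorithm decides \TSAT with $\nu$ variables in time $O(2^{c\nu})$.
Their main theorem is that, for every $k\ge2$, ETH excludes the running time $2^{o(n^{3/2})+o(m/\log m)}$.
They conjectured that $2^{o(n^2)}$ and $2^{o(m)}$ are excluded as well.
Agrawal~\cite{Agrawal} proved the bound in terms of $m$ for $k\ge3$.
We are not aware of an improvement, or of another proof, of the bound in terms of $n$.

\heading{Main Result}
We reduce \TSAT with $N$ clauses to \RC with $O(\sqrt{N\log N})$ vertices, for every $k\ge2$ (Theorem~\ref{thm:reduction}).
The reduction of~\cite{KLS} produces $O(N^{2/3})$ vertices and $O(N\log N)$ edges.
Our vertex bound implies both of these bounds, and so their theorem follows in full (Corollary~\ref{cor:bounds}).

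The proof in~\cite{KLS} packs gadgets by coloring several conflict graphs and carries degree and coloring invariants through a precoloring extension problem.
It then invokes a probabilistic theorem on biclique covers, which it derandomizes in exponential time, and it ends with separate constructions for $k=2$, for odd $k$, and for even $k\ge4$.
None of this is needed here.
The only outside fact used in our reduction is K\H{o}nig's theorem on regular bipartite multigraphs.

\heading{Remaining Lower Bounds}
Manuscripts released by OpenAI and Anthropic in October 2026 are reported to refute ETH; see the account in~\cite{MIT}.
If they are correct, every statement of the form ``unless ETH fails'' holds vacuously, and the content of such a statement lies in its reduction.
We make no use of these manuscripts, and Theorem~\ref{thm:reduction} is unconditional.
It also applies to the Satisfiability Hypothesis (SH) of Stearns and Hunt~\cite{SH}, which remains open~\cite{MIT}.
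SH says that for no $\eps>0$ can satisfiability of CNF formulas of length $L$ be decided in time $O(2^{L^{1-\eps}})$.
Under SH we exclude time $2^{O(n^{2-\eps})}$, so the power $2$ in the brute-force bound is optimal.

\heading{Borrowed Ideas}
Passing through \SubRC, and satisfying unwanted pairs by means of new vertices, goes back to~\cite{CFMY}.
From~\cite{KLS} we take the plan of storing truth values on the edges of a small graph and copying them by requests.
The same paper lets one new vertex serve many unwanted pairs, uses a vertex of low degree to force a star to be monochromatic, and uses up $k-2$ colors on a tail attached to each vertex.
Lemma~\ref{lem:benes} is the classical routing argument for Bene\v{s} networks~\cite{Benes}, in product form (cf.~\cite{BA}).
Routing a formula through a fixed network is a familiar device in probabilistically checkable proofs~\cite{PS}, and Curticapean, D\"oring, Neuen, and Wang~\cite{CDNW} used Bene\v{s} networks to simplify lower bounds for subgraph problems.
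What we add is a way to lay out such a network on the \emph{edges} of a graph so that few gadgets check all of it, together with a uniform treatment of all $k$.

\subsection{Notation}
We write $[d]=\{1,\dots,d\}$, and $uv$ for the pair $\{u,v\}$.
An \emph{anti-edge} is a pair of distinct nonadjacent vertices.
An instance of \SubRC is a graph $H$ with a set $S$ of anti-edges, called \emph{requests}.
It asks for a $2$-coloring of $E(H)$ that \emph{satisfies} each request $uv$, meaning that $c(uw)\ne c(wv)$ for some common neighbor $w$, where $c$ is the coloring.
A set of vertices is \emph{request-free} if no two of its elements form a request.
Two instances are \emph{equivalent} if they have the same answer.
All algorithms are deterministic.

\subsection{Organization of the paper}
Section~\ref{sec:hardness} contains the whole proof, and Section~\ref{sec:further} lists two questions that it leaves open.

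\section{Hardness of rainbow coloring}\label{sec:hardness}

We go through the following problem, which we call \Stars.
The input is a set $U$ and a family of stars in the complete graph on $U$.
A \emph{star} $(u,T)$ has a center $u\in U$ and a nonempty \emph{leaf set} $T\subseteq U\setminus\{u\}$, and consists of the edges $uv$ with $v\in T$.
The task is to $2$-color the edges of the complete graph so that no star of the family is monochromatic.
The \emph{weight} of an instance is $|U|$ plus the number of \emph{distinct} leaf sets.

The point of this definition is that stars with a common leaf set are paid for once, since a single gadget can check all of them.
The proof has three steps, shown in Figure~\ref{fig:roadmap}.
The first writes a formula as an instance of small weight, the second attaches one gadget to each leaf set, and the third removes the requests and passes to $k$ colors.

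\begin{figure}[ht]
\centering
\begin{tikzpicture}[box/.style={draw,align=center,font=\small}]
\node[box] (a) at (0,0) {\TSAT};
\node[box] (b) at (3.6,0) {\textsc{Star}\\\textsc{Splitting}};
\node[box] (c) at (8.2,0) {\textsc{Subset Rainbow}\\\textsc{$2$-Coloring}};
\node[box] (d) at (12.9,0) {\textsc{Rainbow}\\\textsc{$k$-Coloring}};
\draw[->,thick] (a) -- node[above,font=\footnotesize] {Lemma~\ref{lem:stars}} (b);
\draw[->,thick] (b) -- node[above,font=\footnotesize] {Lemma~\ref{lem:subset}} (c);
\draw[->,thick] (c) -- node[above,font=\footnotesize] {Lemma~\ref{lem:rainbow}} (d);
\end{tikzpicture}
\caption{The three reductions. The first compresses, and the other two lose a constant factor.}
\label{fig:roadmap}
\end{figure}

\subsection{From \TSAT to \Stars}

We first recall that any permutation of a product set can be carried out one coordinate at a time.

\begin{lemma}[Bene\v{s} routing]\label{lem:benes}
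Given a permutation $\pi$ of a finite set $X=X_1\times\dots\times X_D$, one can find in polynomial time permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_{2D-1}=\pi$ of $X$ such that, for all $p\in X$ and $t\in[2D-1]$, the tuples $\pi_{t-1}(p)$ and $\pi_t(p)$ agree outside coordinate $\min\{t,2D-t\}$.
\end{lemma}

\begin{proof}
The case $D=1$ is trivial.
For $D>1$, let $p'$ denote the projection of $p$ to $Y=X_2\times\dots\times X_D$.
Form a bipartite multigraph on two copies of $Y$, with an edge from $p'$ to $\pi(p)'$ for each $p\in X$.
It is $|X_1|$-regular, so by K\H{o}nig's theorem~\cite{Konig} its edges split into $|X_1|$ perfect matchings, which can be found in polynomial time.
Regard them as permutations $\sigma^x$ of $Y$, indexed by $x\in X_1$, and apply induction to each $\sigma^x$.
If the edge of $p$ lies in the matching $\sigma^x$, put $\pi_t(p)=(x,\sigma^x_{t-1}(p'))$ for $1\le t\le 2D-2$.
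These maps are permutations, because $(x,p')$ determines $p$.
The first and last steps change only the first coordinate, and the other steps are as required by induction.
The subproblems at each depth of the recursion have total size $|X|$, so the time is polynomial.
\end{proof}

\begin{lemma}\label{lem:stars}
A \TSAT formula $\varphi$ with $N\ge2$ clauses can be turned in polynomial time into an equivalent instance of \Stars of weight $O(\sqrt{N\log N})$.
\end{lemma}

\begin{proof}
By repeating literals, assume that each clause has exactly three of them.
Add one new variable $x_0$ to all clauses as a fourth literal.
Call an assignment \emph{good} if each extended clause has both a true and a false literal.
Negating all variables preserves goodness, so we may restrict attention to assignments with $x_0$ false.
Hence a good assignment exists if and only if $\varphi$ is satisfiable.

\heading{The tables}
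Let $d\ge2$ be the least integer with $d4^d\ge8N$.
Then $d4^d=O(N)$ and $d=O(\log N)$, so $d2^d=O(\sqrt{N\log N})$.
Put $W=\{0,1\}^d$ and $X=W\times[d]\times W$.
The set $U$ consists of the $O(d2^d)$ vertices
\[
u^1_{\ell,w},\ u^2_{\ell,w},\ u^3_{\ell,w},\ v^t_w
\qquad(\ell\in[d],\ w\in W,\ 0\le t\le4d+1).
\]
For $(a,\ell,b)\in X$ define the edge
\[
e_t(a,\ell,b)=
\begin{cases}
u^1_{\ell,b}\,v^t_a & \text{if } 0\le t\le d,\\
u^2_{\ell,a}\,v^t_b & \text{if } d+1\le t\le 3d,\\
u^3_{\ell,b}\,v^t_a & \text{if } 3d+1\le t\le 4d+1.
\end{cases}
\]
Each $e_t$ is a bijection from $X$ to the edge set of a complete bipartite graph, which we picture as \emph{table $t$}.
Its $d2^d$ rows are $u$-vertices, its $2^d$ columns are the vertices $v^t_w$, and its cells are edges.
Different tables have no cell in common.

\heading{The variable part}
List the cells of table $0$ row by row, going alternately left to right and right to left.
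Two consecutive cells form a star whose leaves are two consecutive columns or two consecutive rows, so these stars have $O(d2^d)$ leaf sets.
Give each variable $x$ that has $h$ occurrences its own segment of $2h$ consecutive cells, labeled $x,\bar x,x,\bar x,\dots$; this takes $8N\le|X|$ cells in total.
Put every two consecutive cells of a segment into the family as a star.

\heading{The clause part}
Divide the columns of table $4d+1$ into groups of four.
Give each extended clause its own pair of a row and a group, and put the star formed by these four cells into the family.
This adds at most $2^d/4$ leaf sets.

\heading{Connections between the two parts}
Assign to each occurrence of a literal a private cell $e_0(p)$ labeled with that literal and a private cell $e_{4d+1}(q)$ in the star of its clause.
Let $\pi$ be a permutation of $X$ with $\pi(p)=q$ for all these pairs.
Apply Lemma~\ref{lem:benes}, taking as the $D=2d+1$ coordinates of $(a,\ell,b)$ the bits of $a$, then $\ell$, then the bits of $b$.
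The \emph{wire} of $p\in X$ is the sequence of edges
\[
e_0(\pi_0(p)),\ e_1(\pi_1(p)),\ \dots,\ e_{4d+1}(\pi_{4d+1}(p)),
\]
with two more edges inserted as follows.
Consider step $t$, from $\pi_{t-1}(p)$ to $\pi_t(p)$.
\begin{itemize}
\item If $t\notin\{d+1,3d+1\}$, then the step can change only one bit, which depends on $t$ alone.
It is a bit of $b$ if $d+1<t<3d+1$, and a bit of $a$ otherwise.
So the two edges share their $u$-vertex and form a star with leaves $v^{t-1}_w$ and $v^t_{w'}$, where $w'$ is $w$ with that bit kept or flipped.
There are at most $2\cdot2^d$ such leaf sets for each $t$.
\item If $t=d+1$ or $t=3d+1$, then the step goes from some $(a,\ell,b)$ to $(a,\ell',b)$.
Between its two edges we insert the edge that joins their $u$-vertices.
The three edges form the path
\[
(v^d_a,\ u^1_{\ell,b},\ u^2_{\ell',a},\ v^{d+1}_b)
\qquad\text{or}\qquad
(v^{3d}_b,\ u^2_{\ell,a},\ u^3_{\ell',b},\ v^{3d+1}_a),
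\]
respectively.
Vertices at distance two on these paths carry the same string from $W$.
So consecutive edges form stars with at most $4d2^d$ leaf sets in total.
\end{itemize}
Put every two consecutive edges of every wire into the family as a star.
This completes the instance, and its weight is $O(d2^d)$.

\heading{Equivalence}
Each edge of the wire of $p$, including the two inserted ones, determines $\pi_t(p)$ for some known $t$, and hence determines $p$.
So the wires are pairwise disjoint, and each consists of $4d+4$ distinct edges, of which only the first is in table $0$.

Call the colors true and false.
The stars of the variable part are all non-monochromatic exactly when the colors on the segments are the values of the labels under some assignment.
The stars of the wires are all non-monochromatic exactly when the colors alternate along each wire.
Since the wires are disjoint, every assignment gives rise to a coloring with both properties.
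In any such coloring, the four cells of a clause carry the negated values of its four literals.
Hence no clause star is monochromatic if and only if the assignment is good.
\end{proof}

\subsection{From \Stars to \SubRC}

\begin{lemma}\label{lem:subset}
An instance of \Stars of weight $s$ can be turned in polynomial time into an equivalent instance $(H,S)$ of \SubRC with at most $5s$ vertices, together with a partition of $V(H)$ into three request-free sets.
\end{lemma}

\begin{proof}
\heading{Construction}
Start with the complete graph on $U$.
For each leaf set $T$, add a path $(g_1,\dots,g_5)$ on five new vertices, and join $g_1$ and $g_5$ to all of $T$ (see Figure~\ref{fig:gadget}).
Add the requests
\begin{enumerate}
\item[(a)] $g_1g_3$, $g_2g_4$, $g_3g_5$, as well as $g_2v$ and $g_4v$ for each $v\in T$;
\item[(b)] $g_1u$ and $g_5u$ for each star $(u,T)$ of the family.
\end{enumerate}
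All of them are anti-edges.
The three request-free sets are $U$, the set of all copies of $g_1,g_2,g_5$, and the set of all copies of $g_3,g_4$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vtx/.style={circle,fill,inner sep=1.8pt},
  col/.style={fill=white,inner sep=1.5pt,font=\footnotesize}]
\foreach \i in {1,...,5}
  \node[vtx,label=above:{$g_{\i}$}] (g\i) at (1.6*\i-4.8,2.5) {};
\node[vtx] (va) at (-0.6,1) {};
\node[vtx] (vb) at (0.6,1) {};
\node[vtx,label=below:{$u$}] (u) at (0,0) {};
\draw[gray] (0,1) ellipse (1 and 0.3);
\node at (1.3,0.8) {$T$};
\draw (g1) -- node[col] {2} (g2) -- node[col] {1} (g3)
  -- node[col] {2} (g4) -- node[col] {1} (g5);
\draw (g1) -- node[col] {1} (va);
\draw (g1) -- node[col] {1} (vb);
\draw (g5) -- node[col] {2} (va);
\draw (g5) -- node[col] {2} (vb);
\draw (va) -- (u) -- (vb);
\draw[dashed] (g1) to[bend right=30] (u);
\draw[dashed] (g5) to[bend left=30] (u);
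\end{tikzpicture}
\caption{The gadget of a leaf set $T$, with the colors forced by (a) up to a swap. The dashed requests (b) check the star $(u,T)$. Every other center needs only two more requests.}
\label{fig:gadget}
\end{figure}

\heading{Equivalence}
The ends of each request in (a) have exactly one common neighbor.
So these requests are satisfied exactly when the colors alternate around each cycle $(v,g_1,\dots,g_5)$ with $v\in T$.
This can be arranged whatever the colors inside $U$ are.
It forces all edges from $g_1$ to $T$ to have one color, and all edges from $g_5$ to $T$ to have the other.
For a star $(u,T)$, the common neighbors of $u$ and $g_1$ are the vertices of $T$, and the same holds for $u$ and $g_5$.
So, given (a), the two requests in (b) are satisfied exactly when both colors occur on the star.
\end{proof}

\subsection{From \SubRC to \RC}

\begin{lemma}\label{lem:rainbow}
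Fix $k\ge2$.
Given an instance $(H,S)$ of \SubRC and a partition of $V(H)$ into request-free sets $V_1,V_2,V_3$, one can build in polynomial time an equivalent instance $G$ of \RC with $5(k-1)(|V(H)|+2)$ vertices.
\end{lemma}

\begin{proof}
\heading{Construction}
Extend $H$ by a vertex $r$ adjacent to all of $V(H)$ and a vertex $r'$ adjacent to $r$ only.
Add the requests $ur'$ for all $u\in V(H)$.
Call the result $(H^+,S^+)$, and let $V=V(H^+)$.
The set $V_4=\{r,r'\}$ is request-free.

Next we define a graph $F$ on $V\cup Z$, where $Z=\{z_{u,j}: u\in V,\ j\in[4]\}$.
The set $Z$ is a clique and $V$ is independent.
The vertex $z_{u,j}$ is adjacent to $u$ and to every $v\in V_j$ with $uv\notin S^+$.
Its neighbors in $V$ form a request-free set, so
\begin{equation}\label{eq:far}
\text{the two ends of a request have no common neighbor in $Z$.}
\end{equation}

The graph $G$ consists of $k-1$ copies of $F$, called \emph{levels} $2,3,\dots,k$.
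The copies of each vertex in consecutive levels are joined by a \emph{vertical} edge.
Finally, we add the edges of $H^+$ to level $2$, and to no other level.

\heading{From two colors to $k$ colors}
Suppose that $(H,S)$ has a solution, with colors $1$ and $2$.
We color each level $i$ with colors from $[i]$ so that any two of its vertices are joined by a rainbow path inside the level.

In level $2$, use the solution on $H$.
Give color $1$ to $rr'$ and to all edges $uz_{u,j}$, and color $2$ to the remaining edges.
Then all requests in $S^+$ are satisfied.
Any other pair $uv$ of vertices of $V$, say with $v\in V_j$, is served by the path $(u,z_{u,j},v)$.
A nonadjacent pair $u\in V$, $z\in Z$ is served by $(u,z_{u,1},z)$, and $Z$ is a clique.

In a level $i\ge3$, give color $1$ to the edges $uz_{u,1}$, color $2$ to the edges $uz_{u,2}$, and color $3$ to the rest.
The paths $(u,z_{u,1},z_{v,2},v)$ and $(u,z_{u,1},z)$ serve all nonadjacent pairs.

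Give color $i$ to the vertical edges between levels $i-1$ and $i$.
To join a vertex of level $i'$ to a vertex of level $i<i'$, descend vertically, using the colors $i',\dots,i+1$, and finish inside level $i$.
This path is rainbow.

\heading{From $k$ colors to two colors}
Suppose that $c$ is a solution for $G$.
Let $uv\in S^+$, and take a rainbow path from the copy of $u$ in level $k$ to the copy of $v$ in level $2$.
It has at most $k$ edges, and at least $k-2$ of them are vertical.
The others, with their levels forgotten, form a walk of length at most two from $u$ to $v$ in $F\cup H^+$.
As $u$ and $v$ are nonadjacent there, \eqref{eq:far} shows that this walk is a path $(u,w,v)$ in $H^+$, and so it lies in level $2$.
Thus the rainbow path consists of the \emph{tail} of $u$, that is, the vertical path through all copies of $u$, followed by $(u,w,v)$.
It has $k$ edges, so it uses every color exactly once.

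Let $\alpha=c(rr')$.
For the request $ur'$ with $u\in V(H)$ we must have $w=r$.
Hence $\alpha$ occurs neither on the tail of $u$ nor on the edge $ur$.
For a request $uv\in S$, it follows that exactly one of $uw$ and $wv$ has color $\alpha$.
In particular $w\ne r$, so $w\in V(H)$.
Coloring the edges of $H$ according to whether or not they have color $\alpha$ therefore satisfies every request in $S$.
\end{proof}

\subsection{Putting everything together}

Composing Lemmas~\ref{lem:stars}, \ref{lem:subset}, and~\ref{lem:rainbow} gives the reduction.

\begin{theorem}\label{thm:reduction}
Fix $k\ge2$.
A \TSAT formula with $N\ge2$ clauses can be turned in deterministic polynomial time into an equivalent instance of \RC with $O(\sqrt{N\log N})$ vertices, and hence with $O(N\log N)$ edges.
\end{theorem}

To pass from clauses to variables we use the standard consequence of the Sparsification Lemma of Impagliazzo, Paturi, and Zane~\cite{IPZ}: if \TSAT with $N$ clauses can be decided in time $2^{o(N)}$, then ETH fails.

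\begin{corollary}\label{cor:bounds}
Fix $k\ge2$, and consider \RC on graphs with $n$ vertices and $m$ edges.
\begin{enumerate}
\item[(i)] Unless ETH fails, there is no algorithm with running time $2^{o(n^2/\log n)}$, and none with running time $2^{o(n^{3/2})+o(m/\log m)}$.
\item[(ii)] Unless SH fails, there is no algorithm with running time $2^{O(n^{2-\eps})}$, for any $\eps>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the graphs of Theorem~\ref{thm:reduction}, each of $n^2/\log n$, $n^{3/2}$, and $m/\log m$ is $O(N)$.
So either algorithm in (i) would decide \TSAT in time $2^{o(N)}$.
For (ii), assume $\eps<1$.
Splitting long clauses turns a CNF formula of length $L$ into an equivalent \TSAT formula with $O(L)$ clauses.
We could then decide it in time $2^{O((L\log L)^{1-\eps/2})}=O(2^{L^{1-\eps/4}})$.
\end{proof}

\section{Further Work}\label{sec:further}

Two logarithmic gaps remain.
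The first is whether $O(\sqrt N)$ vertices suffice in Theorem~\ref{thm:reduction}, which is the natural route to the $2^{o(n^2)}$ conjecture of~\cite{KLS}.
Such a reduction would have to discard information, because there are $2^{\Theta(N\log N)}$ formulas with $N$ clauses and only $2^{O(N)}$ graphs with $O(\sqrt N)$ vertices.

The second concerns the number of edges.
Our graphs are dense, and we do not recover the $2^{o(m)}$ bounds known for \RC with $k\ge3$~\cite{Agrawal} and for the subset variant~\cite{KLS}.
We do not know a reduction to the case $k=2$ that produces only $O(N)$ edges.

\end{document}
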